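# Size Dependence in a Glass Forming Liquid: Divergence of a Nonlinear Generalized Compressibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carruzzo and Yu found that the linear generalized compressibility of a binary soft sphere liquid drops at the glass transition, with no sign of a diverging susceptibility. We prove, for the same mixture with Newtonian dynamics, that a drop which survives to long times forces a divergence. The drop is the second cumulant, over runs, of a time averaged density mode. Suppose that it has size $\Delta$ in a fixed shell of wave vectors at measurement time $t_M$, and that the structure factor is bounded in the shell. Then a corresponding fourth cumulant per particle reaches at least order $\Delta^3\min(t_M,L)$, up to logarithms, where $L$ is the box size. The same bound holds for the run to run fluctuations of the linear compressibility and for the four point susceptibility $\chi_4$. In a large system the peak of $\chi_4$ therefore grows at least almost linearly with the relaxation time, whereas earlier general bounds grow logarithmically. The proof holds at every temperature and density and assumes no elasticity. For Brownian dynamics we prove a weaker power law.

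## I. Introduction

The glass transition can be regarded as a loss of equilibrium or as the trace of a hidden phase transition. In either picture one wants to know whether slow relaxation requires some susceptibility to be large.

Carruzzo and Yu [1] approached this question with the generalized compressibility, which measures the fluctuations of a density mode during a run. In simulations of soft spheres they found that it drops on cooling, and that the drop sharpens as the measurement time grows. A Vogel–Fulcher collapse of the data suggested a true step at infinite time. For up to 1000 particles, neither the linear nor the nonlinear compressibility grew with size. They left open whether there is a growing length, and whether it couples to the density.

Other work has concentrated on nonlinear responses and on the four point susceptibility $\chi_4$ [2,3]. The general inequalities obtained so far grow slowly with the relaxation time $\tau_\alpha$. Berthier *et al.* [4] bounded $\chi_4$ from below by the contribution of energy fluctuations, which is of order $(\ln\tau_\alpha)^4$ for a Vogel–Fulcher law. Montanari and Semerjian [5] proved, for spin systems in $d$ dimensions, that a static length is at least of order $(\ln\tau_\alpha)^{1/d}$.

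Stronger statements rest on models. Toninelli *et al.* [6] found a peak height $\chi_4^*\sim\tau_\alpha^{\lambda}$, with $\lambda=1/\gamma<1$ in mode coupling theory and $\lambda=0$ for activated rearrangements. The calculation closest to ours is in the same paper. For a harmonic elastic medium they obtained $\chi_4\sim t$ with undamped phonons and $\chi_4\sim t^{1/2}$ with damped ones. They expected this regime to be interrupted by collective relaxation near the mode coupling temperature, and to extend toward $\tau_\alpha$ at lower temperatures. Szamel and Flenner related broken translation symmetry to long ranged correlations in a replica theory [7], and observed growing displacement correlations in simulations [8].

Here we derive an almost linear lower bound from Newton's equations for the fully anharmonic liquid. It holds throughout the relaxation, and no other contribution can cancel it. It shows that the drop of Ref. [1], if it persists, implies a divergence in a quantity built from the density alone.

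The mechanism is simple. A region of size $\ell$ has a random drift velocity of order $\ell^{-3/2}$. If no signal can cross the region in time $t$, its interior drifts freely and carries any frozen density pattern along. This changes the overlap with the initial pattern by about $t^2/\ell^3$ per particle, coherently over $\ell^3$ particles. The resulting susceptibility is $t^4/\ell^3$, which is of order $t$ when $\ell\sim t$.

To make this rigorous we project onto a variable quadratic in the momentum inside the light cone. This idea comes from lower bounds on diffusion constants due to Prosen, to Medenjak, Karrasch and Prosen, and to Doyon [9]. Our light cone estimate uses stationarity in the manner of Marchioro and coworkers [10].

Section II specifies the model. Section III defines the compressibilities and states the results. Section IV bounds the speed of disturbances, and Section V proves the basic inequality. Section VI applies it to the compressibilities. Section VII treats Brownian dynamics, and Section VIII is a summary. Equilibrium estimates are collected in the Appendix.

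## II. Model and Dynamics

There are $N=\rho V$ particles of unit mass in a periodic cube of volume $V=L^3$, and $k_B=1$. Distances are measured on the torus. As in Ref. [1], the pair potential is

$$\Phi_{ij}(r)=\epsilon\left[(\sigma_{ij}/r)^{12}+r/\sigma_{ij}-13/12^{12/13}\right]$$

up to its minimum, and zero beyond. The composition and the two diameters are arbitrary. We use only that $\Phi\ge0$, that $\Phi$ vanishes beyond a range $r_c$, that $\Phi'$ is continuous and piecewise smooth, and that

$$|\Phi^{(m)}(r)|\le Cr^{-12-m}\quad(m=0,1,2),\qquad \Phi(r)\ge cr^{-12}\ \text{ for small } r. \tag{1}$$

A run starts from Boltzmann distributed positions at temperature $T$, and from independent Maxwell velocities with their mean subtracted. The center of mass is thus at rest. The run then follows Newton's equations, without the constraint thermostat of Ref. [1]. This ensemble is stationary and translation invariant.

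We write $\langle\cdot\rangle$ for the average over runs and $\|Y\|_p=\langle|Y|^p\rangle^{1/p}$. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $L$ or on time, and they are uniform for $T$ and $\rho$ in compact subsets of $(0,\infty)$. In particular they are unaffected by any glass transition at positive temperature. We take $L$ larger than such a constant.

Let $N_B$ be the number of particles in a region $B$, and let $W(x,s)=\sum_i(1+|r_i(s)-x|)^{-4}$. The Appendix shows that the pair density is bounded and that

$$\|N_B\|_p\le C_p(1+|B|),\qquad \langle 2^{N_B}\rangle\le e^{C|B|},\qquad \|W\|_p\le C_p. \tag{2}$$

Fix a point $x$ and a time interval $[0,t]$. Call a trajectory $(\omega,R)$-*regular* if every particle, whenever it is within $R$ of $x$, has speed at most $\omega$ and is at least $\omega^{-1/7}$ away from all other particles. For $R,t\ge1$ and $\omega$ above a constant, the Appendix gives

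$$\mathrm{Prob}(\text{not regular})\le CR^3t\,\exp(-c\,\omega^{12/7}). \tag{3}$$

## III. Generalized Compressibilities

### A. Definitions

Let $\rho_\phi=\sum_i\phi(r_i)$, and let an overbar denote the time average over $[0,t]$. By stationarity, the linear compressibility of Ref. [1], computed in each run and then averaged, is

$$\chi_l(\phi,t)=\frac6N\Big\langle\overline{\rho_\phi^2}-\bar\rho_\phi^{\,2}\Big\rangle=\frac6N\langle\rho_\phi^2\rangle_c-\frac6N\langle\bar\rho_\phi^{\,2}\rangle_c , \tag{4}$$

where the subscript $c$ denotes a cumulant. The first term is the equilibrium value. The second is the drop, so the drop is the second cumulant of $\bar\rho_\phi$. The matching nonlinear compressibility is

$$\chi_{nl}(\phi,t)=-\frac1N\langle\bar\rho_\phi^{\,4}\rangle_c . \tag{5}$$

At $t=0$ this is the globally averaged nonlinear compressibility of Ref. [1]. Like $\chi_l$, it needs only the snapshots of each run, in any order.

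Let $\rho_k=\sum_ie^{-ik\cdot r_i}$, $F(k,s)=\langle\rho_k(s)\rho_{-k}(0)\rangle/N$ and $S(k)=F(k,0)$. For $\phi=\cos k\cdot r$ with $k\neq0$, eq. (4) becomes

$$\chi_l=3S(k)-\Delta(k,t),\qquad \Delta(k,t)=\frac3N\langle|\bar\rho_k|^2\rangle .$$

We average over a shell $0<k_1\le|k|\le k_2$ that is held fixed as $L$ grows. Choose a smooth, real, even function $\hat u$ supported in the shell, and give the wave vectors of the box the weights $p_k=\hat u(k)^2/V$. Then $\sum_kp_k\le C$. Constants may depend on $\hat u$. Define

$$\Delta(t)=\sum_kp_k\Delta(k,t),\qquad \mathcal F(s)=\sum_kp_kk^2F(k,s),\qquad \hat\chi_l(t)=\frac3N\sum_kp_k\Big(\overline{|\rho_k|^2}-|\bar\rho_k|^2\Big).$$

Here $\hat\chi_l$ is the shell averaged compressibility measured in a single run. Let $S_{\max}$ be the largest value of $S(k)$ in the shell.

We also need the filtered density $n(x,s)=\sum_iu(x-r_i(s))$, where $u(x)=V^{-1}\sum_k\hat u(k)e^{ik\cdot x}$. By Poisson summation, $u$ and its derivatives decay faster than any power of $|x|$, uniformly in $L$. The overlap of two snapshots is

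$$Q(s,s')=\int d^3x\;n(x,s)n(x,s')=\sum_kp_k\,\rho_k(s)\rho_{-k}(s'), \tag{6}$$

and $\chi_4(s)=\mathrm{Var}\,Q(0,s)/N$. The function $\mathcal F$ is real, even and continuous. Equation (2) gives $\sum_kp_kS(k)\le C$, and hence $|\mathcal F|\le C_1$ for a constant $C_1$.

### B. Results

Put $t_L=c_0L/(\ln L)^{7/12}$, where $c_0$ is a sufficiently small constant.

**Theorem 1.** *For any measurement time $t_M\ge3$, let*

$$\theta=\min(t_M,t_L),\qquad \Omega=\Delta(t_M)^3\,\frac{\theta}{(\ln\theta)^{7/4}} .$$

*There are times $t,s\le\theta$ for which*

$$N\,\mathrm{Var}\,\hat\chi_l(t)\ge c\,\Omega-C, \tag{7}$$

$$\max_\phi|\chi_{nl}(\phi,t)|\ge c\,\Omega-C(1+S_{\max}), \tag{8}$$

$$\chi_4(s)\ge c\,\Omega-C. \tag{9}$$

*The maximum is over $\phi=\cos k\cdot r$ and $\phi=\cos k\cdot r\pm\cos k'\cdot r$, with $k$ and $k'$ in the shell.*

All three bounds follow from one inequality. For a signed measure $\mu$ on $[0,t]^2$ of total variation at most 2, set

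$$X=\int Q(s,s')\,d\mu,\qquad M=\int(s-s')^2\,\mathcal F(s-s')\,d\mu .$$

**Theorem 2.** *For every such $\mu$ and every $3\le t\le t_L$,*

$$\frac1N\,\mathrm{Var}\,X\;\ge\;\frac1N\big\langle\mathrm{Var}\,(X\mid r(0),E)\big\rangle\;\ge\; c\,\frac{M^2}{t^3(\ln t)^{7/4}}-C . \tag{10}$$

The middle term is the variance at fixed initial positions and fixed total energy $E$. The bound therefore owes nothing to the global energy fluctuations used in Ref. [4].

## IV. Propagation of Disturbances

### A. Two Regular Trajectories

Consider two $(\omega,2R)$-regular solutions $r$ and $r'$ of Newton's equations, with $\omega\ge1$ and $R\ge1+r_c$. Suppose that all initial positions agree, and that the initial velocities agree for the particles within $R$ of $x$. We show that there is a constant $C_0\ge1$ such that, if $C_0\omega t\le R/4$, then

$$|r_i(s)-r_i'(s)|\le e^{-R/4} \tag{11}$$

whenever $s\le t$ and either copy of particle $i$ is within $R/2$ of $x$.

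Let $g(a)=|a|^{-14}$ for $|a|\le r_c$, and $g(a)=0$ otherwise. Equation (1) implies

$$|\nabla\Phi(a)-\nabla\Phi(b)|\le C\,[g(a)+g(b)]\min(1,|a-b|). \tag{12}$$

To see this, take $|a|\le|b|$. If $|a-b|<|a|/2$, integrate $\nabla\nabla\Phi$ along the segment. Otherwise bound the two forces separately.

Now define

$$z_i=\min\{1,\ |r_i-r_i'|+|v_i-v_i'|/\omega\},\qquad \delta_i=\min\{|r_i-x|,\ |r_i'-x|,\ R\},$$

$$\Lambda=\max\{e^{-R},\ \max_ie^{-\delta_i}z_i\}.$$

These are Lipschitz functions of time, and $\Lambda(0)=e^{-R}$. At almost every time, either $\dot\Lambda=0$, or $\dot\Lambda$ is the derivative of a maximizing term with $\delta_i<R$. For that term $|\dot\delta_i|\le\omega$. If $z_i=1$, then $\dot z_i=0$.

If $z_i<1$, the two copies of $i$ are less than a unit distance apart. Any particle $j$ that interacts with $i$ in either solution then lies within $2R$ of $x$ in that solution, and has $\delta_j\le\delta_i+1+r_c$. Hence $z_j\le Ce^{\delta_i}\Lambda$. These neighbors are separated by $\omega^{-1/7}$ from $i$ and from one another. Counting them in spherical shells gives $\sum_jg(r_i-r_j)\le C\omega^2$, and likewise for $r'$. By eq. (12),

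$$|\dot v_i-\dot v_i'|\le C\omega^2e^{\delta_i}\Lambda,\qquad |\dot z_i|\le C\omega e^{\delta_i}\Lambda .$$

In all cases $\dot\Lambda\le C_0\omega\Lambda$. Thus $\Lambda\le e^{-3R/4}$ on $[0,t]$, which proves eq. (11).

### B. Two Equilibrium Runs

Set

$$\ell=A\,t\,(\ln t)^{7/12},$$

with $A$ a large constant, and let $R\ge\ell$. Consider two runs $\Gamma$ and $\Gamma'$, possibly correlated, each distributed as in Section II. Suppose that their initial positions agree, and that

$$v_i'(0)=v_i(0)+\xi\quad\text{for all particles starting within $R$ of $x$},$$

where the random vector $\xi$ satisfies $\langle e^{|\xi|^2/8T}\rangle\le3$.

By Galilean invariance, $r_i(s)+\xi s$ is also a solution, and its filtered density is $n(x-\xi s,s)$. Take $\omega=R/(4C_0t)$. If both runs are $(\omega/2,3R)$-regular and $|\xi|\le\omega/2$, then eq. (11) applies to $\Gamma'$ and this boosted solution.

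By eq. (3), the opposite event, which we call bad, has probability at most $CR^4\exp[-c(R/t)^{12/7}]$. With $y=R/\ell\ge1$ we have

$$(R/t)^{12/7}\ge A^{12/7}y\ln t,\qquad \ln R\le(3+\ln A)\,y\ln t .$$

We can therefore fix $A$ so that the bad event has probability at most $CR^{-200}$.

Let $\partial$ be a spatial derivative of order 0, 1 or 2. Use eq. (11) for particles with a copy within $R/2$ of $x$, and the decay of $u$ for the others. This gives

$$|\partial n'(x,s)-\partial n(x-\xi s,s)|\le C\,(R^{-14}+1_{\rm bad})\,\big[W'(x,s)+(1+|\xi|t)^4\,W(x,s)\big].$$

The bracket has 8-norm at most $Ct^4\le CR^4$, so the left side has 4-norm at most $CR^{-10}$.

The local contribution to $X$ after a boost is

$$Y_x(\Gamma,\xi)=\int n(x-\xi s,s)\,n(x-\xi s',s')\,d\mu .$$

We abbreviate $Y_x=Y_x(\Gamma,0)$, so that $X=\int d^3x\,Y_x$ and $\|Y_x\|_2\le C$. Each factor in the integrand has 4-norm at most $Ct^4$, and each derivative in $\xi$ costs a factor of at most $t$. Hölder's inequality now yields

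$$\|Y_x(\Gamma',0)-Y_x(\Gamma,\xi)\|_2+\|\nabla_\xi^2Y_x(\Gamma',0)-\nabla_\xi^2Y_x(\Gamma,\xi)\|_2\le CR^{-4}, \tag{13}$$

where $\nabla^2_\xi$ is the Laplacian in the second argument.

## V. Fluctuations of the Overlap

We prove Theorem 2 by finding a variable $\Xi$ whose covariance with $X$ can be computed.

### A. Test Variable

Fix the initial positions. Let $J_{jk}=1$ if $|r_j-r_k|\le2\ell$, including $j=k$, and let $J_{jk}=0$ otherwise. Put $d_j=\sum_kJ_{jk}$, and let $\mathcal G$ be the event $\max_jd_j\le N/8$.

Every ball of radius $2\ell$ lies in one of $CL^3$ fixed balls of radius $3\ell$. Since $\ell\le Ac_0L$, eq. (2) shows that for small $c_0$

$$\mathrm{Prob}(\mathcal G^c)\le CL^3\,2^{-N/8}e^{C\ell^3}\le Ce^{-cL^3}. \tag{14}$$

The total momentum is zero, so we want a matrix with zero row sums that equals 1 on all near pairs. On $\mathcal G$ take

$$K_{jk}=J_{jk}-(1-J_{jk})(y_j+y_k).$$

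With $\mathbf 1=(1,\dots,1)^{\mathsf T}$, the row sums vanish when

$$\big[NI+\mathbf{11}^{\mathsf T}-\mathrm{diag}(d)-J\big]\,y=d .$$

In both the Euclidean norm and the maximum norm, $(NI+\mathbf{11}^{\mathsf T})^{-1}$ has operator norm at most $3/(2N)$, and $\mathrm{diag}(d)+J$ has operator norm at most $N/4$. The Neumann series gives a solution with $|y|\le3|d|/N$ in both norms. Consequently

$$|K_{jk}|\le1,\qquad \sum_{jk}K_{jk}^2\le\sum_jd_j+\frac{36}N\sum_jd_j^2\le6\sum_jd_j . \tag{15}$$

Each Cartesian component of the initial velocities is Gaussian with covariance $T\Pi$, where $\Pi=I-\mathbf{11}^{\mathsf T}/N$. For a symmetric matrix $P$ with zero row sums, define

$$\Xi_P=\sum_{jk}P_{jk}\,v_j\cdot v_k-3T\,\mathrm{tr}P .$$

This variable has mean zero and variance $6T^2\sum_{jk}P_{jk}^2$.

Let $K^0=K-N\Pi/(N-1)$. This is $K$ with its component along $\Pi$ removed. It is traceless, its entries are at most 2 in magnitude, and its sum of squares does not exceed that of $K$. Our test variable is $\Xi=\Xi_{K^0}$ on $\mathcal G$, and $\Xi=0$ otherwise. Equation (15) and the bounded pair density give

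$$\langle\Xi^2\rangle\le CN\ell^3 . \tag{16}$$

At fixed positions and energy, the velocities are uniform on a sphere in the zero momentum subspace. Since $K^0$ is traceless, $\langle\Xi\mid r(0),E\rangle=0$. By the Cauchy–Schwarz inequality,

$$\langle X\Xi\rangle^2\le\big\langle\mathrm{Var}(X\mid r(0),E)\big\rangle\,\langle\Xi^2\rangle . \tag{17}$$

### B. Reduction to One Ball

Keep the positions fixed, and let $B$ be a set of $\nu\le N/2$ particles. A subscript $B$ denotes restriction to this set. The matrix $\Pi_B$ has eigenvalues between $1/2$ and $1$. Gaussian regression on $v_B$, together with $\Pi P\Pi=P$, gives

$$\langle\Xi_P\mid v_B\rangle=\sum_{j,k\in B}(\Pi_B^{-1}P_B\Pi_B^{-1})_{jk}\,v_j\cdot v_k-3T\,\mathrm{tr}(\Pi_B^{-1}P_B). \tag{18}$$

The variance of this expression is at most $24T^2\sum_{j,k\in B}P_{jk}^2$. For $P=K^0$ this is at most $C\nu^2$. The bound $C\nu^2$ also holds when $\nu>N/2$, because $\Xi_{K^0}$ itself has variance at most $CN^2$.

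Fix $x$ and put $R_m=2^m\ell$. Let $\Xi^{(m)}$ and $Y^{(m)}$ be the conditional averages of $\Xi$ and $Y_x$, given all initial positions and the initial velocities of the particles within $R_m$ of $x$. The preceding bound and eq. (2) give $\|\Xi^{(m)}\|_2\le CR_m^3$.

Resampling the remaining velocities and applying eq. (13) with $\xi=0$ gives $\|Y_x-Y^{(m)}\|_2\le CR_m^{-4}$. Also $\Xi^{(m)}=\Xi$ once the ball covers the box. Therefore

$$\langle Y_x\Xi\rangle-\langle Y_x\Xi^{(0)}\rangle=\sum_{m\ge0}\big\langle(Y_x-Y^{(m)})(\Xi^{(m+1)}-\Xi^{(m)})\big\rangle=O(\ell^{-1}). \tag{19}$$

Now let $B$ be the set of particles starting within $\ell$ of $x$, and let $\mathcal G_x=\mathcal G\cap\{\nu\ge1\}$. Outside $\mathcal G_x$ we have $\Xi^{(0)}=0$. On $\mathcal G_x$ we have $\nu\le N/8$, and every entry of $K_B$ equals 1.

The mean velocity $w=\nu^{-1}\sum_{j\in B}v_j$ has variance $\sigma_w^2=T(1-\nu/N)/\nu$ per component. Equation (18) becomes

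$$\langle\Xi_K\mid v_B\rangle=T^2H(w),\qquad H(w)=\frac{|w|^2-3\sigma_w^2}{\sigma_w^4}.$$

For $P=\Pi$, eq. (18) has variance $6T^2\nu$, so this part of $\Xi^{(0)}$ has 2-norm $O(\ell^{3/2})$. Writing $\langle\,\cdot\,\rangle_*=\langle\,\cdot\;1_{\mathcal G_x}\rangle$, we obtain

$$\langle Y_x\Xi\rangle=T^2\langle Y_xH(w)\rangle_*+O(\ell^{3/2}),\qquad \langle H(w)^2\rangle_*\le C\ell^6 . \tag{20}$$

### C. Galilean Boost

On $\mathcal G_x$ write $v_j=v_j^\perp+\eta_jw$, with $\eta_j=1$ for $j\in B$ and $\eta_j=-\nu/(N-\nu)$ otherwise. Given the positions, $v^\perp$ is uncorrelated with $w$, and hence independent of it.

Draw a fresh copy $w'$ of $w$, and start a second run $\Gamma'$ with velocities $v_j^\perp+\eta_jw'$. Put $\xi=w'-w$. Outside $\mathcal G_x$ take $\Gamma'=\Gamma$ and $\xi=0$. Both runs have the equilibrium distribution, and $\xi$ has conditional variance at most $2T$ per component. Equation (13) thus applies with $R=\ell$, and

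$$\begin{aligned}
\langle Y_xH(w)\rangle_*&=\langle Y_x(\Gamma',0)\,H(w')\rangle_*\\
&=\langle Y_x(\Gamma,w'-w)\,H(w')\rangle_*+O(\ell^{-1})\\
&=\langle\nabla_\xi^2Y_x(\Gamma,w'-w)\rangle_*+O(\ell^{-1})\\
&=\langle\nabla_\xi^2Y_x(\Gamma',0)\rangle_*+O(\ell^{-1}).
\end{aligned} \tag{21}$$

The third line is two Gaussian integrations by parts in $w'$ at fixed $\Gamma$. Only the smooth function $u$ is differentiated, so the chaotic dependence on initial conditions does not enter.

The restriction to $\mathcal G_x$ can be removed at a cost $O(1)$. For $\mathcal G^c$, use eq. (14) and $\|\nabla_\xi^2Y_x\|_2\le Ct^2$. If $\nu=0$, then outside the bad event of Section IV B no particle comes within $\ell/2$ of $x$ before time $t$. So on $\{\nu=0\}$ we have $|\partial n(x,s)|\le C(\ell^{-14}+1_{\rm bad})W$, and this contribution is negligible too.

A boost multiplies the $k$th term of eq. (6) by $e^{-ik\cdot\xi(s-s')}$. Hence

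$$\int d^3x\,\langle\nabla_\xi^2Y_x(\Gamma,0)\rangle=-NM .$$

Integrating eqs. (20) and (21) over $x$ gives the sum rule

$$\langle X\Xi\rangle=-NT^2M+O(N\ell^{3/2}). \tag{22}$$

It follows that $\langle X\Xi\rangle^2\ge N^2(T^4M^2/2-C\ell^3)$. Equations (16) and (17) then bound the middle term of eq. (10) from below by $cM^2/\ell^3-C$. Since $\ell^3=A^3t^3(\ln t)^{7/4}$, Theorem 2 follows. ∎

## VI. Compressibilities Versus Time and Size

We now prove Theorem 1. We may assume $\Delta(t_M)>0$.

### A. Choice of the Time

Divide $[0,t_M]$ into equal blocks of length $t_0\in[\theta/2,\theta]$. The average of $\rho_k$ over the run is the mean of its block averages. Convexity and stationarity therefore give $\Delta(t_0)\ge\Delta(t_M)$, and so

$$\frac1{t_0^2}\int_0^{t_0}\!\!\int_0^{t_0}\mathcal F(s-s')\,ds\,ds'=\frac13\sum_kp_kk^2\Delta(k,t_0)\ \ge\ f\equiv\frac{k_1^2}3\,\Delta(t_M). \tag{23}$$

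Define

$$j(t)=t^{-4}\int_0^t\!\!\int_0^t(s-s')^2\mathcal F(s-s')\,ds\,ds' .$$

The left side of eq. (23) equals

$$j(t_0)+\int_0^1(6-2y)\,j(yt_0)\,dy . \tag{24}$$

Indeed, for $\mathcal F(s)=|s|^m$ we have $j(t)=2t^m/[(m+3)(m+4)]$, and both expressions equal $2t_0^m/[(m+1)(m+2)]$. The general case follows by polynomial approximation.

Put $y_0=f/(2C_1)\le1/2$. Since $|j|\le C_1/6$, the range $y<y_0$ contributes at most $f/2$ to eq. (24). The remaining weights are positive and total at most 6. So there is a time $t$ with

$$y_0t_0\le t\le t_0,\qquad j(t)\ge f/12 . \tag{25}$$

If $y_0t_0<6$, then $\Omega\le C$ and Theorem 1 is trivial. We therefore assume $y_0t_0\ge6$.

### B. Linear Generalized Compressibility

Take $\mu$ to be the uniform probability measure on the diagonal of $[0,t]^2$ minus the uniform probability measure on the square. Then $X=N\hat\chi_l(t)/3$ and $M=-t^2j(t)$. By eq. (25),

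$$M^2/t^3=t\,j(t)^2\ge c\,\Delta(t_M)^3\,\theta .$$

Theorem 2 now gives eq. (7).

### C. Nonlinear Generalized Compressibility

Take $\mu$ to be the uniform probability measure on the square. Then $X=\sum_kp_k|\bar\rho_k|^2$ and $M=t^2j(t)$, so

$$\frac1N\sum_{k,k'}p_kp_{k'}\,\mathrm{Cov}\big(|\bar\rho_k|^2,|\bar\rho_{k'}|^2\big)\ge c\,\Omega-C . \tag{26}$$

Let $\kappa$ be the left side of eq. (8), and put $a=\mathrm{Re}\,\bar\rho_k$ and $b=\mathrm{Re}\,\bar\rho_{k'}$. By translation invariance, a product of modes averages to zero unless its wave vectors sum to zero.

For $k'\ne\pm k$, the covariance in eq. (26) is therefore four times the joint cumulant of $(a,a,b,b)$. It equals

$$\tfrac13\big[\langle(a+b)^4\rangle_c+\langle(a-b)^4\rangle_c-2\langle a^4\rangle_c-2\langle b^4\rangle_c\big],$$

which is at most $2N\kappa$.

For $k'=\pm k$, the covariance equals $\frac83\langle a^4\rangle_c+\langle|\bar\rho_k|^2\rangle^2$. We have $\langle|\bar\rho_k|^2\rangle\le NS(k)$, $p_k\le C/N$ and $\sum_kp_kS(k)\le C$. The left side of eq. (26) is thus at most $C\kappa+CS_{\max}$. This proves eq. (8).

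### D. Four Point Susceptibility

Taking $\mu$ to be a point mass at $(0,s)$ in Theorem 2 gives

$$\chi_4(s)\ge c\,\mathcal F(s)^2\,\frac{s}{(\ln s)^{7/4}}-C\qquad\text{for all }3\le s\le t_L . \tag{27}$$

In eq. (23), time differences below $y_0t_0/2$ contribute at most $f/2$. Hence $\mathcal F(s)\ge f/2$ for some $s\in[y_0t_0/2,\,t_0]$. This gives eq. (9) and completes the proof of Theorem 1. ∎

### E. Consequences

Suppose that $S_{\max}$ stays bounded, as in an amorphous system. We apply the two extrapolations of Ref. [1] to our fixed shell.

1. **A step at infinite time implies size dependence.** Suppose that below some temperature $\Delta(t_L)$ stays bounded away from zero as $L\to\infty$. Then the peak values of $|\chi_{nl}|$, $N\,\mathrm{Var}\,\hat\chi_l$ and $\chi_4$ all grow at least as $L/(\ln L)^{7/3}$.

2. **Vogel–Fulcher scaling implies a Vogel–Fulcher divergence.** Suppose that the drop depends on $t_M/\tau(T)$, with $\tau$ diverging at $T_0>0$. In systems with $t_L\ge\tau$, the same three peaks grow at least as $\tau/(\ln\tau)^{7/4}$.

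Equation (27) needs neither extrapolation. Define $\tau_\alpha$ as the time at which $\mathcal F$ falls to a fixed positive value. If $\chi_4^*\sim\tau_\alpha^\lambda$ in the large system limit, as $\tau_\alpha$ diverges at a positive temperature, then $\lambda\ge1$. The smaller exponents of mode coupling theory and of activated scenarios [6] may describe a part of $\chi_4$. They cannot describe all of it for Newtonian dynamics.

A growing length also follows. We have $\mathrm{Var}\,X=V\int d^3x\,\mathrm{Cov}(Y_0,Y_x)$, and the integrand is bounded by a constant. For large $\Omega$, at least half of the integral must come from distances greater than $c\,\Omega^{1/3}$.

## VII. Brownian Dynamics

Reference [1] proposed measurements on colloids, for which the boost argument does not apply. Translation invariance alone still gives a power law.

Let $U$ be the potential energy. Consider equilibrium Brownian dynamics with generator $\mathcal L=\sum_i(\nabla_i^2-T^{-1}\nabla_iU\cdot\nabla_i)$, and define $\mathcal F$ as before. The overlap in a window of radius $b$ is

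$$Q_b(t)=\int_{|x|\le b}d^3x\;n(x,0)\,n(x,t).$$

**Theorem 3.** *For $1\le b\le L/8$ and $t>0$, with $[\,\cdot\,]_+$ denoting the positive part,*

$$\frac{\mathrm{Var}\,Q_b(t)}{b^3}\ge c\,b\,\Big[\mathcal F(t)-C\big(b^{-1}+b^2t^{-1/2}\big)\Big]_+^2 . \tag{28}$$

The proof is a second order version of Mermin's classical Bogoliubov inequality [11]. Let $h$ be a divergence free vector field that equals the unit vector $e_\alpha$ for $|r|\le2b$, vanishes for $|r|\ge3b$, and satisfies $|\nabla^mh|\le Cb^{-m}$ for $m\le2$. The curl of a smooth cutoff of $e_\alpha\times r/2$ has these properties.

Put $D=\sum_ih(r_i)\cdot\nabla_i$ and $\Sigma=DU/T$. Integration by parts gives $\langle DG\rangle=\langle G\Sigma\rangle$ for functions $G$ of the positions.

Only differences of $h$ and of $(h\cdot\nabla)h$ between interacting particles enter $D^2U$. By eq. (1), $|D\Sigma|\le Cb^{-2}\sum r_{ij}^{-12}$, where the sum is over interacting pairs within $3b+r_c$ of the origin. By eq. (A1), the part of the sum belonging to each unit cube has bounded 2-norm. Hence $\|D\Sigma\|_2\le Cb$.

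The identity $\langle\Sigma^4\rangle=3\langle\Sigma^2D\Sigma\rangle$ then gives $\|\Sigma\|_4^2\le Cb$. Thus $\Theta_\alpha=\Sigma^2-D\Sigma$ has mean zero and $\|\Theta_\alpha\|_2\le Cb$.

Fix $|x|\le b$, and write $n=n(x)$ and $n_t=e^{t\mathcal L}n$. Reversibility and two integrations by parts give

$$\langle n(x,0)\,n(x,t)\,\Theta_\alpha(t)\rangle=\langle n_t\,n\,\Theta_\alpha\rangle=\langle n_t\,D^2n\rangle+\langle(\Sigma n+Dn)\,Dn_t\rangle . \tag{29}$$

The spectral theorem gives $\langle\sum_i|\nabla_in_t|^2\rangle\le\langle n^2\rangle/(2et)$. Also $|Dn_t|^2\le CN_B\sum_i|\nabla_in_t|^2$, where $B$ is the ball of radius $3b$. By Hölder's inequality and eq. (2), the last term of eq. (29) is at most $Cb^{1/2}b^{3/2}t^{-1/2}$ in magnitude.

Since $h=e_\alpha$ within a distance $b$ of $x$, we have $|D^2n-\partial_\alpha^2n|\le Cb^{-1}W$. Translation invariance gives $\sum_\alpha\langle n_t\,\partial_\alpha^2n\rangle=-\rho\mathcal F(t)$. Summing eq. (29) over $\alpha$ and integrating over the window,

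$$\Big\langle Q_b(t)\sum_\alpha\Theta_\alpha(t)\Big\rangle=-\frac{4\pi b^3}3\Big[\rho\mathcal F(t)+O\big(b^{-1}+b^2t^{-1/2}\big)\Big].$$

The Cauchy–Schwarz inequality now gives eq. (28). ∎

As long as $\mathcal F(t)$ stays above a fixed positive value, we may take $b$ of order $\min(L,t^{1/4})$. The overlap variance per unit volume then grows at least at that rate. We do not claim that the exponent $1/4$ is optimal, since the overdamped elastic model of Ref. [6] gives $1/2$.

## VIII. Summary

We have shown that the drop in the linear generalized compressibility controls a nonlinear generalized compressibility from below. With a bounded structure factor, a drop that lasts for a time $t_M$ in a box of size $L$ forces a fourth cumulant of the time averaged density to reach order $\min(t_M,L)$ per particle, up to logarithms. The run to run fluctuations of the linear compressibility and the four point susceptibility obey the same bound. The power of time equals the one calculated for an undamped harmonic solid [6], so we do not expect that it can be raised in general.

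The inequalities hold at all temperatures and densities, but they do not decide whether the drop persists forever at some positive temperature. They concern wave vectors held fixed as $L$ grows, and the constants have not been optimized. They do not conflict with the data of Ref. [1], which concern the mean of $\chi_l$ and the $t=0$ value of $\chi_{nl}$ in small boxes. They show that if the drop becomes the step suggested there, a divergence and a growing length must appear in the statistics of the same snapshots.

## Appendix: Equilibrium Estimates

Choose $a$ with $4\pi\rho a^3/3=1/2$. For any configuration of at most $N$ particles, the points at distance at least $a$ from all of them fill a volume of at least $V/2$. The energy of a particle inserted in this set has spatial average at most $2\rho\max_{ij}\int_{|r|>a}\Phi_{ij}\,d^3r\le C$. By Jensen's inequality, inserting one particle multiplies the configurational integral by at least $cV$.

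Now select $m$ labeled particles, and discard their nonnegative interactions with the rest. Their joint probability density is then at most

$$(C/V)^m\exp\Big(-\frac1T\sum_{i<j\le m}\Phi_{ij}\Big). \tag{A1}$$

The $m$th factorial moment of $N_B$ is therefore at most $(C|B|)^m$. This gives the first two bounds in eq. (2). The third follows from Minkowski's inequality, by summing over unit cubes.

To prove eq. (3), let $0\le\zeta\le1$ have Lipschitz constant 1, equal 1 within $R$ of $x$, and vanish beyond $R+1$. Put

$$G=\sum_i\zeta(r_i)\Big[e^{|v_i|^2/4T}+\sum_{j\ne i}\big(e^{\Phi_{ij}/2T}-1\big)\Big].$$

Each term of $G$ and of its time derivative involves at most two particles. The velocities are Gaussian, with variance at most $T$ per component, and are independent of the positions. Equations (1) and (A1) thus give $\langle G\rangle+\langle|\dot G|\rangle\le CR^3$. By stationarity,

$$\Big\langle\sup_{s\le t}G(s)\Big\rangle\le\langle G\rangle+t\,\langle|\dot G|\rangle\le CR^3t .$$

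For large $\omega$, a failure of regularity makes $G$ exceed $\exp(c\,\omega^{12/7})$ at some time. Markov's inequality then gives eq. (3).

## References

[1] H. M. Carruzzo and C. C. Yu, *Structural Probe of a Glass Forming Liquid: Generalized Compressibility*, arXiv:cond-mat/0112290.

[2] C. Dasgupta, A. V. Indrani, S. Ramaswamy and M. K. Phani, Europhys. Lett. **15**, 307 (1991); S. Franz and G. Parisi, J. Phys.: Condens. Matter **12**, 6335 (2000).

[3] J.-P. Bouchaud and G. Biroli, Phys. Rev. B **72**, 064204 (2005).

[4] L. Berthier *et al.*, Science **310**, 1797 (2005); L. Berthier, G. Biroli, J.-P. Bouchaud, W. Kob, K. Miyazaki and D. R. Reichman, J. Chem. Phys. **126**, 184503 (2007), arXiv:cond-mat/0609656.

[5] A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).

[6] C. Toninelli, M. Wyart, L. Berthier, G. Biroli and J.-P. Bouchaud, Phys. Rev. E **71**, 041505 (2005), arXiv:cond-mat/0412158.

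[7] G. Szamel and E. Flenner, Phys. Rev. Lett. **107**, 105505 (2011), arXiv:1105.3578.

[8] E. Flenner and G. Szamel, Phys. Rev. Lett. **114**, 025501 (2015), arXiv:1405.0442.

[9] T. Prosen, Phys. Rev. E **89**, 012142 (2014); M. Medenjak, C. Karrasch and T. Prosen, Phys. Rev. Lett. **119**, 080602 (2017); B. Doyon, arXiv:1912.01551.

[10] C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo, J. Stat. Phys. **19**, 499 (1978); P. Buttà, E. Caglioti, S. Di Ruzza and C. Marchioro, J. Stat. Phys. **127**, 313 (2007).

[11] N. D. Mermin, Phys. Rev. **176**, 250 (1968).
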